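\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\varphi}
\newcommand{\la}{\lambda}

\title[A curvature estimate for the horospherical $p$-C-M problem]{A direct curvature estimate for the horospherical $p$-Christoffel-Minkowski problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The horospherical $p$-Christoffel-Minkowski problem asks for a horospherically convex hypersurface in hyperbolic space with a prescribed area measure. We give a short proof of the existence theorem of Hu, Li and Xu for even data. One inequality, taken at the point where the least hyperbolic curvature radius is smallest, yields strict convexity, the $C^2$ estimate and the uniqueness needed for degree theory. No full rank theorem is used. The method also solves the even prescribed $p$-shifted Weingarten curvature problem with no lower restriction on $p$.
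\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ and $D$ be the round metric and its connection on $\bbS^n$, and let $p_j$ be the $j$-th elementary symmetric polynomial, normalized by $p_j(1,\dots,1)=1$. In the Christoffel-Minkowski problem one prescribes $p_{n-k}$ of the principal radii of a convex hypersurface in $\bbR^{n+1}$ as a function of the normal. For $k\ge1$ the equation alone does not keep the radii positive. Guan and Ma \cite{GM03} overcame this with a constant rank theorem, and the same tool underlies the results on the $L_p$ problem in \cite{HMS04,GX18}.

A closed hypersurface in $\bbH^{n+1}$ is strictly horospherically convex (strictly h-convex) if its principal curvatures exceed $1$. It is described by its horospherical support function $\log\g$, where $\g$ is a positive function on $\bbS^n$ for which
\[
A[\g]:=D^2\g-\frac{|D\g|^2}{2\g}\sigma+\frac12\Big(\g-\frac1\g\Big)\sigma
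\]
is positive definite \cite{ACW21}. We call such a function $\g$ strictly h-convex as well. The horospherical $p$-Christoffel-Minkowski problem of Li and Xu \cite{LX22} asks for a strictly h-convex solution of
\begin{equation}\label{CM}
\g^{-p-k}p_{n-k}(A[\g])=f\quad\text{on }\bbS^n.
\end{equation}

For even $f$, that is $f(-z)=f(z)$, Li and Xu used a curvature flow to solve \eqref{CM} up to an undetermined constant factor. Chen \cite{Che24} solved the case $k=n-1$, $p=-n$ without this factor, and Hu, Li and Xu \cite{HLX24} then treated all $1\le k\le n-1$ and $p\ge-n$. We state their hypotheses using the notation
\[
m=n-k,\qquad a=\frac{n+p}{n-k},\qquad h=f^{-\frac1m},\qquad v=f^{-\frac1{n+p}}\quad(\text{when }a\geq1).
\]
The values $a=0,\frac12,1,2$ correspond to $p=-n,\,-\frac{n+k}2,\,-k,\,n-2k$. Also $n-3k-2p=m(3-2a)$ and $n+k+2p=m(2a-1)$. With these identities, the following are Assumptions 1.1 and 1.2 of \cite{HLX24}.

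\begin{assumption}\label{A1}
According to the value of $a\ge0$, the following holds on $\bbS^n$.
\begin{enumerate}
\item If $a=0$: \quad $D^2h-3|Dh|\sigma+\dfrac{h}{2+8/h_{\min}}\sigma\ge0$.
\item If $0<a\le\frac12$: \quad $D^2h-(3-2a)|Dh|\sigma+a^2h\sigma\ge0$.
\item If $\frac12<a<1$: \quad $D^2h-\dfrac{(3-2a)^2}{2a(2a-1)}\dfrac{|Dh|^2}{h}\sigma+\dfrac a2h\sigma\ge0$.
\item If $1\le a\le2$: \quad $D^2v-\dfrac{|Dv|^2}{2v}\sigma+\dfrac v2\sigma\ge0$.
\item If $a>2$: \quad $D^2v-\dfrac{|Dv|^2}{2v}\sigma+\dfrac va\sigma\ge0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A2}
If $a=2$, then $f^{1/m}<\frac12$. If $a>2$, then $f^{1/m}<(a-2)^{\frac{a-2}2}a^{-\frac a2}$.
\end{assumption}

Our purpose is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Thm.~1.1]{HLX24}}]\label{main}
Let $n\ge2$, $1\le k\le n-1$ and $p\ge-n$. Let $f$ be a smooth, positive, even function on $\bbS^n$ satisfying Assumption \ref{A1} and, if $p\ge n-2k$, Assumption \ref{A2}. Then \eqref{CM} has a smooth, even, strictly h-convex solution.
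\end{theorem}

The proof in \cite{HLX24} combines a $C^2$ estimate, a full rank theorem and the classification of solutions with constant $f$ from \cite{LX22}. The full rank theorem rests on a long deformation lemma, the strong maximum principle and a Minkowski formula. Luo and Wei \cite{LuW24} obtained a closely related theorem, under slightly different hypotheses. They replaced the deformation lemma by the viscosity argument of Bryan, Ivaki and Scheuer \cite{BIS23a}. Recently Liu, Xu and Zhou \cite{LXZ26} proved a general constant rank theorem for $A[\g]$, using that $A[\g]/\g$ is a Codazzi tensor for the metric $\g^{-2}\sigma$.

We use the same Codazzi tensor, but apply the maximum principle only once, to its least eigenvalue (Lemma \ref{key}). Let us explain what this gives and where the ingredients come from.
\begin{enumerate}
\item The resulting inequality contains a positive term, comparable to the \emph{largest} eigenvalue, whose counterpart in \cite[Sect.~4]{HLX24} is discarded. Keeping it bounds the least eigenvalue from below, with no $C^2$ estimate known in advance. The upper bound then follows from the equation.
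\item We deform \eqref{CM} linearly to the equation with $p=-n$ and constant $f$, whatever the value of $p$. For that equation the same inequality proves uniqueness in a few lines.
\item Testing an extremal principal curvature goes back to Hilbert \cite{Hil01}, and this use of inverse concavity is familiar from \cite{Urb91,And07}. In $\bbR^{n+1}$, a pinching estimate along a flow replaces the constant rank theorem when the convexity condition on the data is strict \cite{BIS23b}. The flow in \cite{LX22} also relies on pinching. Lemma \ref{harnack} and the algebra in Lemma \ref{data} are essentially those of \cite[Lems.~7.2, 7.3, 7.6]{LX22} and \cite{Che24,HLX24}, and we prove them in full.
\end{enumerate}
Apart from standard facts on symmetric functions and conformal changes of metric, we quote only the Evans-Krylov and Schauder estimates and the degree theory of Y.~Y.~Li \cite{Li89}.

Hu, Li and Xu also posed the prescribed $p$-shifted Weingarten curvature problem
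\begin{equation}\label{WG}
\frac{p_n(A[\g])}{p_k(A[\g])}=\g^{k+p}f\quad\text{on }\bbS^n,
\end{equation}
which is the horospherical $p$-Minkowski problem when $k=0$. A few more lines give the following.

\begin{theorem}\label{second}
Let $n\ge1$, $0\le k\le n-1$ and $p\in\bbR$. Let $f$ be a smooth, positive, even function on $\bbS^n$ satisfying Assumption \ref{A2} if $p\ge n-2k$. Then \eqref{WG} has a smooth, even, strictly h-convex solution.
\end{theorem}

For $p\ge-n$, and for $p\ge-7$ when $n=1$, this is \cite[Thms.~1.2--1.4]{HLX24}; earlier cases are in \cite{Che23a,Che23b}. Those restrictions come from the analysis of the equation with constant $f$ and the given exponent $p$, which our deformation avoids. To our knowledge the remaining range is new.

Section 2 contains the formulas we need, and Section 3 the deformation and the $C^0$ and $C^1$ estimates. The curvature inequality is proved in Section 4 and turned into two-sided bounds in Section 5. Section 6 completes the proofs.

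\section{Preliminaries}

\subsection{Horospherically convex hypersurfaces}
Let $\g$ be smooth and strictly h-convex, and put
\[
u=\log\g,\qquad \psi=\frac{|D\g|^2+\g^2+1}{2\g},\qquad g=\g^{-2}\sigma,\qquad T=\g^{-1}A,\qquad A=A[\g].
\]
Directly from the definitions,
\begin{equation}\label{psi}
A=D^2\g+(\g-\psi)\sigma,\qquad d\psi=A(Du,\cdot).
\end{equation}
Let $0<\la_1\le\dots\le\la_n$ be the eigenvalues of $T$ with respect to $g$. They are also the eigenvalues of
\begin{equation}\label{radii}
\g A=\g D^2\g+\tfrac12\big(\g^2-1-|D\g|^2\big)\sigma
\end{equation}
with respect to $\sigma$. Geometrically, $g$ is the horospherical metric and the $\la_i$ are the hyperbolic curvature radii \cite{EGM09,ACW21}.

The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ always refer to $\sigma$. The connection of $g$ is
\[
\nabla_XY=D_XY-X(u)Y-Y(u)X+\langle X,Y\rangle Du.
\]
Thus, if $\xi$ is a $\sigma$-unit vector and $e=\g\xi$, every smooth function $H$ satisfies
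\begin{equation}\label{hess}
\nabla^2H(e,e)=\g^2\big(H_{\xi\xi}+2u_\xi H_\xi-\langle Du,DH\rangle\big),
\end{equation}
where $H_\xi=dH(\xi)$ and $H_{\xi\xi}=D^2H(\xi,\xi)$.

The next lemma is known; see \cite[Sect.~2.1]{LXZ26}. For $n\ge3$ it reflects the fact that $T+\frac12g$ is the Schouten tensor of $g$ \cite{EGM09,ACW21}.

\begin{lemma}\label{codazzi}
The tensor $\nabla T$ is totally symmetric. In a $g$-orthonormal basis diagonalizing $T$ at a point,
\begin{equation}\label{comm}
\nabla_i\nabla_iT_{jj}-\nabla_j\nabla_jT_{ii}=(\la_j-\la_i)(1+\la_i+\la_j).
\end{equation}
\end{lemma}

\begin{proof}
In local coordinates, \eqref{psi} and the formula for $\nabla$ give
\[
\g\nabla_lT_{ij}=D_l(D^2\g+\g\sigma)_{ij}-(\psi_l\sigma_{ij}+\psi_i\sigma_{jl}+\psi_j\sigma_{li})+(u_lA_{ij}+u_iA_{jl}+u_jA_{li}).
\]
Each of the three terms is totally symmetric, the first by the Ricci identity on $\bbS^n$. For $i\neq j$, the Ricci identity for $g$ then shows that the left side of \eqref{comm} equals $(\la_j-\la_i)K_{ij}$, where $K_{ij}$ is the sectional curvature of $g$. Let $\xi_i,\xi_j$ be the corresponding $\sigma$-unit eigenvectors. By the conformal change formula and \eqref{radii},
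\[
K_{ij}=\g^2+\g\,\g_{\xi_i\xi_i}+\g\,\g_{\xi_j\xi_j}-|D\g|^2=1+\la_i+\la_j.\qedhere
\]
\end{proof}

\subsection{Elementary symmetric polynomials}
From now on $F$ is one of the two functions
\[
p_m^{1/m},\qquad (p_n/p_k)^{1/m}
\]
on the positive cone, or on positive definite matrices. Both are smooth, concave and homogeneous of degree one, with $F^i:=\partial F/\partial\la_i>0$ and $F(1,\dots,1)=1$; see \cite{And07} or \cite[Chap.~2]{Ger06}. In particular $\la_1\le F\le\la_n$ and $\sum_iF^i\ge1$.

The two functions are exchanged by $F\mapsto F_*$, where $F_*(W)=1/F(W^{-1})$. Hence $F_*$ is concave too. We use the weights
\[
\mu_i=\la_iF^i/F>0,\qquad\sum_i\mu_i=1.
\]
At $W=\operatorname{diag}(\la_i^{-1})$, the derivative of $F_*$ is the diagonal matrix with entries $\mu_i\la_i/F$.

Suppose $F=p_m^{1/m}$. Let $S_j=\binom njp_j$, and let $S_j(\la|i)$ be $S_j$ with $\la_i$ replaced by $0$. Then
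\[
mS_m\,\mu_i=\la_iS_{m-1}(\la|i)=S_m-S_m(\la|i).
\]
The last expression shows that $\mu_n$ is the largest weight, and the middle one gives $\sum_i\mu_i/\la_i=p_{m-1}/p_m$. Consequently
\begin{equation}\label{weights}
\sum_i\mu_i\la_i\ge\frac{\la_n}n,\qquad
\sum_i\frac{\mu_i}{\la_i}\le\min\Big\{\frac1{\la_1},\ \frac{\la_n^{m-1}}{F^m}\Big\}.
\end{equation}

\section{A priori estimates}

With the appropriate $F$, both \eqref{CM} and \eqref{WG} read $1/F(\la)=h\g^{-a}$.

The supremum of $\frac12(s^2-1)s^{-a}$ over $s>1$ is $+\infty$ if $a<2$ and $\frac12$ if $a=2$. If $a>2$, it is $(a-2)^{\frac{a-2}2}a^{-\frac a2}$, attained at $s^2=a/(a-2)$. So by Assumption \ref{A2} we can fix $s>1$ such that
\begin{equation}\label{s}
\tfrac12(s^2-1)\,c>1,\qquad\text{where }c:=h_{\min}s^{-a}.
\end{equation}
For $t\in[0,1]$ consider the equation
\begin{equation}\label{Et}
\frac1{F(\la)}=H_t:=(1-t)c+t\,h\g^{-a}.
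\end{equation}
We call a smooth solution \emph{admissible} if it is even and strictly h-convex, and $1\le\g_{\min}\le s$. Below, $C$ denotes positive constants depending only on $n,k,p,f,s$.

\begin{lemma}\label{harnack}
Let $\g\ge1$ be smooth, even and strictly h-convex, and let $r=\log\g_{\max}$. Then
\[
\g_{\min}\ge\cosh r>1,\qquad |Du|\le1.
\]
\end{lemma}

\begin{proof}
Since $A[1]=0$, we have $r>0$. At a maximum point of $\psi$, \eqref{psi} and $A>0$ force $D\g=0$, so $\psi=\cosh u$ there. Hence $\psi\le\cosh r$ on $\bbS^n$, that is,
\[
|D\g|^2+(\g-\cosh r)^2\le\sinh^2r.
\]
Write $\g=\cosh r+\sinh r\cos\theta$ with $0\le\theta<\pi$. The inequality says that $|D\theta|\le1$ wherever $\theta>0$. Since $\g$ is even, $\theta$ vanishes at two antipodal points, so $\theta\le\pi/2$ everywhere. Thus $\g\ge\cosh r\ge\psi$, and $\g\ge\psi$ means $|D\g|^2\le\g^2-1$.
\end{proof}

\begin{lemma}[$C^0$ and $C^1$ estimates]\label{C0}
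An admissible solution of \eqref{Et} satisfies
\[
1<\g_{\min}<s,\qquad |D\g|\le\g\le2s,\qquad 1/C\le F(\la)\le C.
\]
If $a=0$, then also $\g^2\le2+8/h_{\min}$.
\end{lemma}

\begin{proof}
Lemma \ref{harnack} gives $\g_{\min}>1$ and $|D\g|\le\g\le2\cosh r\le2s$. The bounds on $F$ then follow from \eqref{Et}. At a minimum point of $\g$, \eqref{radii} gives $\la_1\ge\frac12(\g_{\min}^2-1)$, and so
\[
\tfrac12(\g_{\min}^2-1)H_t\le1.
\]
If $\g_{\min}=s$, then $H_t\ge c$ at this point, contradicting \eqref{s}. If $a=0$, then $H_t\ge h_{\min}$, and therefore
\[
\g_{\max}^2+2\le(2\cosh r)^2\le4\g_{\min}^2\le4+8/h_{\min}.\qedhere
\]
\end{proof}

\section{A curvature inequality}

\begin{lemma}\label{key}
Let $\g$ be smooth and strictly h-convex, and put $H=1/F(\la)$. Let $z_0$ be a minimum point of $\la_1$ on $\bbS^n$, and let $e_1,\dots,e_n$ be a $g$-orthonormal eigenbasis of $T$ at $z_0$. Then at $z_0$,
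\begin{equation}\label{keyineq}
\frac{\nabla_1\nabla_1H}{H}+\sum_i\mu_i\Big(1-\frac{\la_1}{\la_i}\Big)(1+\la_1+\la_i)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Extend the basis by parallel transport along the $g$-geodesics from $z_0$, and let $W$ be the inverse of the matrix of $T$ in this frame. Since $W_{11}\le1/\la_1$ with equality at $z_0$, the function $W_{11}$ has a local maximum at $z_0$. Thus $\nabla_i\nabla_iW_{11}\le0$ there for each $i$, whatever the multiplicity of $\la_1$.

Differentiating $W=T^{-1}$ twice gives, at $z_0$,
\begin{align*}
\la_i^2\,\nabla_1\nabla_1W_{ii}&=-\nabla_1\nabla_1T_{ii}+2\sum_j\la_j^{-1}(\nabla_1T_{ij})^2,\\
\la_1^2\,\nabla_i\nabla_iW_{11}&=-\nabla_i\nabla_iT_{11}+2\sum_j\la_j^{-1}(\nabla_iT_{1j})^2.
\end{align*}
By Lemma \ref{codazzi} the two sums are equal. Subtracting and using \eqref{comm}, we get
\[
\la_i^2\,\nabla_1\nabla_1W_{ii}\le(\la_1-\la_i)(1+\la_1+\la_i).
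\]
Finally, $H=F_*(W)$ and $F_*$ is concave, so $\nabla_1\nabla_1H\le H\sum_i\mu_i\la_i\nabla_1\nabla_1W_{ii}$. The last two inequalities give \eqref{keyineq}.
\end{proof}

\begin{lemma}\label{unique}
For $t=0$, the only admissible solution of \eqref{Et} is $\g_0\equiv\sqrt{1+2/c}$.
\end{lemma}

\begin{proof}
Here $H\equiv c$. Each term of the sum in \eqref{keyineq} is nonnegative, so all $\la_i$ coincide at $z_0$, and $\min\la_1=1/c$. Since $F\equiv1/c$ and $F$ is strictly increasing, $\la_i\equiv1/c$ for all $i$. In other words, $A=\sigma/(c\g)$.

By \eqref{psi}, the function $\beta=\psi+1/(c\g)$ is then constant, and $D^2\g+\g\sigma=\beta\sigma$. On each great circle $\g-\beta$ solves $y''+y=0$, so it is odd. It is also even, and hence zero. Now \eqref{radii} gives $\g=\g_0$. Conversely, $\g_0$ is a solution, and it is admissible by \eqref{s}.
\end{proof}

\section{Two-sided curvature bounds}

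The next lemma is the only place where Assumption \ref{A1} is used.

\begin{lemma}\label{data}
Suppose $a\ge0$ and Assumption \ref{A1} holds. If $\g$ is an admissible solution of \eqref{Et} and $e_1$ is a $g$-unit eigenvector for $\la_1$, then
\[
\nabla_1\nabla_1H_t+(1+a\la_1)H_t\ge0.
\]
\end{lemma}

\begin{proof}
The inequality is linear in $H_t$ and holds for the constant $c$. So it suffices to prove it for $H=h\g^{-a}=he^{-au}$. Let $\xi=e_1/\g$. By \eqref{radii},
\[
u_{\xi\xi}=\g^{-2}\la_1-u_\xi^2+\tfrac12\big(|Du|^2-1+\g^{-2}\big).
\]
Inserting this into \eqref{hess}, we find $\nabla_1\nabla_1H+(1+a\la_1)H=\g^{2-a}Q$, where
\[
Q=h_{\xi\xi}+2(1-a)h_\xi u_\xi-\langle Dh,Du\rangle+a(a-1)hu_\xi^2+\frac a2h|Du|^2+\Big(\frac a2+\frac{2-a}{2\g^2}\Big)h.
\]
We show that $Q\ge0$.

Let $0\le a<1$ and put $\rho=|Du|\le1$. Then
\[
Q\ge h_{\xi\xi}-(3-2a)\rho|Dh|+a\big(a-\tfrac12\big)\rho^2h+\Big(\frac a2+\frac{2-a}{2\g^2}\Big)h.
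\]
If $a=0$, use $\rho\le1$ and $\g^2\le2+8/h_{\min}$ from Lemma \ref{C0}. If $0<a\le\frac12$, use $\rho\le1$ and drop the term in $\g^{-2}$. If $\frac12<a<1$, drop that term and minimize over $\rho\in\bbR$. The resulting lower bounds are exactly the expressions in Assumption \ref{A1}\,(1), (2), (3), evaluated on $(\xi,\xi)$.

Let $a\ge1$. Substituting $h=v^a$ and completing squares gives
\[
\frac Q{ah}=\frac{v_{\xi\xi}}v-\frac{|Dv|^2}{2v^2}+(a-1)\Big(\frac{v_\xi}v-u_\xi\Big)^2+\frac12\Big|\frac{Dv}v-Du\Big|^2+\frac{1-\g^{-2}}2+\frac{\g^{-2}}a.
\]
Since $\g\ge1$, the last two terms add up to at least $\min\{\frac12,\frac1a\}$. So $Q\ge0$ by Assumption \ref{A1}\,(4), (5).
\end{proof}

\begin{theorem}\label{bounds}
Suppose that either
\begin{enumerate}
\item[(i)] $F=p_m^{1/m}$, $a\ge0$ and Assumption \ref{A1} holds, or
\item[(ii)] $F=(p_n/p_k)^{1/m}$.
\end{enumerate}
Then every admissible solution of \eqref{Et} satisfies $1/C\le\la_1\le\la_n\le C$ on $\bbS^n$.
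\end{theorem}

\begin{proof}
Recall that $\la_1\le F\le\la_n$ and $1/C\le F\le C$.

(i) We work at a minimum point $z_0$ of $\la_1$. Note that
\[
\Big(1-\frac{\la_1}{\la_i}\Big)(1+\la_1+\la_i)=1+\la_i-\frac{\la_1(1+\la_1)}{\la_i}.
\]
Lemmas \ref{key} and \ref{data}, together with $\sum_i\mu_i=1$ and \eqref{weights}, therefore give
\begin{equation}\label{pinch}
\frac{\la_n}n\le\sum_i\mu_i\la_i\le\la_1\Big(a+(1+\la_1)\sum_i\frac{\mu_i}{\la_i}\Big).
\end{equation}
We use this twice. First, $\sum_i\mu_i/\la_i\le1/\la_1$ shows that
\[
\la_n(z_0)\le n\big(1+(a+1)F\big)\le C.
\]
Then $\sum_i\mu_i/\la_i\le\la_n^{m-1}/F^m\le C$ at $z_0$, and \eqref{pinch} gives $F\le\la_n\le C\la_1$ there. By the choice of $z_0$, we have $\la_1\ge1/C$ on all of $\bbS^n$. The upper bound follows from
\[
\la_n\la_1^{m-1}\le S_m=\tbinom nmF^m\le C.
\]

(ii) This case is needed only for Theorem \ref{second}. At a maximum point of $\la_n$ we have $\nabla_i\nabla_iT_{nn}\le0$, so \eqref{comm} gives $\nabla_n\nabla_nT_{ii}\le-\la_n(\la_n-\la_i)$. By the concavity of $F$ and $\sum_iF^i\ge1$,
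\[
\nabla_n\nabla_n(1/H_t)\le\sum_iF^i\nabla_n\nabla_nT_{ii}\le-\la_n^2+F\la_n.
\]
The left side is at least $-C(1+\la_n)$, by \eqref{radii}, \eqref{hess} and Lemma \ref{C0}. Hence $\la_n\le C$. Maclaurin's inequality gives $F^n\le p_n\le\la_1\la_n^{n-1}$, so $\la_1\ge1/C$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}

Fix $\alpha\in(0,1)$. We use degree theory in the following form.

\begin{thmA}[{\cite[Sect.~2]{Li89}}]
Let $M$ be a closed Riemannian manifold and $\cO\subset C^{4,\alpha}(M)$ a bounded open set. Let $\cL_t(w)=\Phi(t,z,w,Dw,D^2w)$, $t\in[0,1]$, with $\Phi$ smooth. Assume that the operators $\cL_t$ are uniformly elliptic on $\overline\cO$ and have no zero on $\partial\cO$. Assume also that $\cL_0$ has exactly one zero in $\cO$, and that its linearization there is invertible from $C^{4,\alpha}(M)$ to $C^{2,\alpha}(M)$. Then $\deg(\cL_1,\cO,0)=\deg(\cL_0,\cO,0)=\pm1$, and $\cL_1$ has a zero in $\cO$.
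\end{thmA}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Take $F=p_m^{1/m}$ for Theorem \ref{main} and $F=(p_n/p_k)^{1/m}$ for Theorem \ref{second}. By Lemma \ref{C0} and Theorem \ref{bounds}, admissible solutions of \eqref{Et} are bounded in $C^2$, and the eigenvalues of $A[\g]$ stay in a compact subset of the positive cone. The equation is thus uniformly elliptic along them, and it is concave in $D^2\g$. By the Evans-Krylov and Schauder estimates \cite[Chaps.~6, 17]{GT01}, there is $R>0$, independent of $t$, such that every admissible solution lies in
\[
\cO=\big\{w\in C^{4,\alpha}(\bbS^n)\text{ even}:\ 1<w_{\min}<s,\ \ A[w]>R^{-1}\sigma,\ \ \|w\|_{C^{4,\alpha}}<R\big\}.
\]

Regard even functions as functions on $M=\bbS^n/\{\pm1\}$. Then $\cO$ is a bounded open subset of $C^{4,\alpha}(M)$, and the operators
\[
\cL_t(w)=F\big(wA[w]\big)-\frac1{(1-t)c+t\,hw^{-a}}
\]
are smooth and uniformly elliptic on $\overline\cO$. A zero of $\cL_t$ in $\overline\cO$ is smooth by Schauder theory. It is therefore an admissible solution, and so lies in $\cO$. Hence there is no zero on $\partial\cO$.

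By Lemma \ref{unique}, the only zero of $\cL_0$ in $\cO$ is the constant $\g_0$. By \eqref{radii}, the linearization there is
\[
\eta\mapsto\frac{\g_0}n(\Delta\eta+n\eta).
\]
The kernel of $\Delta+n$ on $\bbS^n$ consists of the linear functions, which are odd, so this operator is invertible on $M$. Theorem A now gives a zero of $\cL_1$ in $\cO$. This is a smooth, even, strictly h-convex solution of \eqref{CM} or \eqref{WG}, respectively.
\end{proof}

\end{document}
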